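\documentclass[12pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[A short proof of duality with labor income]
{A short proof of duality for optimal investment and consumption with labor income}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under the original hypotheses, of the existence,
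uniqueness, and biconjugacy theorem of Mostovyi and S\^irbu for optimal
consumption with labor income and no-borrowing constraints in an incomplete
semimartingale market. The optimal consumption is built from the almost
everywhere limit of a dual minimizing sequence. A single inequality, obtained
from Fatou's lemma, shows that it is admissible and leaves no duality gap, in
the interior of the domain and on its boundary alike. The mirror image of this
argument solves the dual problem. The proof uses no minimax theorem, no uniform
integrability of utilities, and no earlier result on utility maximization. We
also derive their theorems on subdifferentiability and complementary slackness.
\end{abstract}

\maketitle

\section{Introduction}

An agent who earns labor income and may not borrow against it faces a budget
constraint at every stopping time. In complete Brownian markets, the resulting
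consumption problem was solved by duality in \cite{HP} and \cite{EJ}. For
incomplete Brownian markets, existence was obtained by direct methods in
\cite{Cuoco}. The general semimartingale case is due to Mostovyi and S\^irbu
\cite{MS}. As in \cite{HK}, they let the value function depend on the quantity
of income, which for them is a bounded function of time. Their main result,
\cite[Theorem 3.1]{MS}, states that the primal and dual value functions are
semicontinuous and conjugate to each other, and that each problem has a unique
solution wherever its value is finite. Our purpose is to give a short proof of
this theorem in its full generality.

The proof in \cite{MS}, which is the only one we know of, runs through fifteen
lemmas. At each interior point of the domain it reduces the problem to the
abstract theorems of \cite{Mos}. These extend \cite{KS99, KS03} and rest on the
minimax theorem and on uniform integrability of utilities. Further arguments
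remove a closure from the dual feasible set, establish semicontinuity, treat
the boundary and the exterior of the domain, and invert the conjugacy relation.
Later work on related consumption problems, such as \cite{Mon} and \cite{DMZ},
also follows the scheme of \cite{KS99, KS03}. The approach of \cite{Ras} gives
primal optimizers without passing through a dual problem.

We do not fix a dual feasible set. Instead, we minimize the conjugate utility
plus the price of the endowment over the {\it whole dual cone}. This infimum
need not be attained. However, we may take a minimizing sequence of deflators
that converges almost everywhere, possibly to $0$ or $\infty$, and we apply the
inverse marginal utility to the limit. The resulting process satisfies {\it one
inequality}, \eqref{saddle} below, against all dual elements. Large dual
elements show that it is admissible. Small ones show that its expected utility
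is at least the infimum.

Several ingredients are not ours. Recovering the primal optimizer by perturbing
a dual one goes back at least to \cite{KLSX}, see also \cite{CSW}. The
perturbation along a segment in Lemma \ref{key} is the one from the classical
proof of the saddle point theorem for strictly convex functions, see
\cite[Chapter VI]{ET}. Inequality \eqref{saddle} is a form of the Pythagorean
inequality for generalized minimizers of \cite{Csi} and \cite{CM}. The symmetry
between the primal and dual problems is exploited in \cite{Mos}. The series in
Lemma \ref{small} comes from the proofs of \cite[Proposition 1]{KS03} and
\cite[Theorem 3.3]{Mos}. The polarity in Proposition \ref{polar} and the dual
elements that generate it are those of \cite{MS}, and the supermartingale
argument in Lemma \ref{dom} is that of \cite[Lemma 4]{HK}. All these steps are
proved in full below. Apart from textbook material, the proof of the main
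theorem quotes only Facts \ref{hedge}--\ref{komlos}. They do not involve
utility functions and are used in \cite{MS} as well.

The specific simplifications are the following.
\begin{itemize}
\item One lemma, applied twice, gives both optimizers and both conjugacy
relations. Neither the minimax nor the Fenchel--Moreau theorem is needed.
\item The lemma holds at {\it every} point of the parameter space. So the
boundary needs no separate analysis, and the semicontinuity statements,
including the weak-star one, are immediate.
\item The time at which the constraints start is absorbed into the payoff of an
American claim. The superhedging theorem then applies as it stands, and its
proof does not have to be adapted.
\item For complementary slackness, we remove the decrease of the approximating
deflators at times of large wealth {\it before} passing to the limit. The
conclusion then holds path by path.
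\end{itemize}

{\bf Organization of the paper}. Section \ref{secModel} recalls the model and
the three quoted facts. Section \ref{secMain} contains the main theorem and its
entire proof. The remaining sections are supplements. Section \ref{secSub}
proves \cite[Theorem 4.3]{MS}, and Sections \ref{secStructure} and
\ref{secSlack} prove \cite[Theorem 6.1]{MS}. Statements of \cite{MS} and
\cite{Mos} are numbered as in the arXiv versions.

\section{Model}\label{secModel}

The setting is that of \cite{MS}. The filtered space
$(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ satisfies the usual
conditions, $\mathcal F_0$ is trivial, and stopping times take values in
$[0,T]$. The discounted stock prices form an $\mathbb R^d$-valued
semimartingale $S$. For $x\ge0$, let $\mathcal X(x)$ be the set of nonnegative
processes $x+\int_0^\cdot H\,dS$ with $H$ predictable and $S$-integrable. Let
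$\mathcal M$ consist of the probability measures $\Q\sim\mathbb P$ that turn
all elements of $\mathcal X(1)$ into local martingales, and let $\mathcal Z$ be
the set of their c\`adl\`ag density processes. We suppose that
\begin{equation}\tag{noArb}\label{noArb}
\mathcal M\neq\emptyset .
\end{equation}
A process $X\in\mathcal X(x)$ is {\it maximal} if $\bar X\in\mathcal X(x)$ and
$\bar X_T\ge X_T$ imply $\bar X_T=X_T$. A process is {\it acceptable} if it
equals $X^1-X^2$, with $X^1$ in some $\mathcal X(x)$ and $X^2$ maximal.

Income and consumption accrue along a {\it stochastic clock} $\kappa$. It is
adapted, c\`adl\`ag, and nondecreasing, and for a constant $A$ it satisfies
\begin{equation}\tag{finClock}\label{finClock}
\kappa_0=0,\qquad \mathbb P[\kappa_T>0]>0,\qquad \kappa_T\le A .
\end{equation}
Let $\mu:=d\kappa\times\mathbb P$, a finite measure on the optional
$\sigma$-field. The abbreviation ``a.e.'' refers to $\mu$. We write $\LL^0_+$
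for the classes of nonnegative finite optional processes, and
$\langle c,Y\rangle:=\int cY\,d\mu$. The time marginal of $\mu$ is $dK$, where
$K_t:=\E[\kappa_t]$. In particular, functions of time that agree $dK$-a.e.\
agree $\mu$-a.e. The primal and dual parameters are
\[
p=(x,q)\in\mathbf F_\infty:=\mathbb R\times\LL^\infty(dK),\qquad
\pi=(y,r)\in\mathbf F_1:=\mathbb R\times\LL^1(dK),
\]
and they are paired by $p\cdot\pi:=xy+\int_0^Tqr\,dK$. Here $x$ is the initial
capital and $qe$ is the rate of income, where $e$ is a given optional process.

\begin{Assumption}\label{asEnd}
Some maximal process $X'$ satisfies $|e|\le X'$ on $[0,T]$, almost surely.
\end{Assumption}

Borrowing is forbidden from a fixed stopping time $\theta_0$ on. Let $\Theta$
be the set of stopping times $\tau\ge\theta_0$. A process $c\in\LL^0_+$ belongs
to $\mathcal A(p)$ if it is {\it financed} by some acceptable $X$, which means
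that
\begin{equation}\label{finance}
X_0=x\qquad\text{and}\qquad
X_\tau+\int_0^\tau(qe-c)\,d\kappa\ge0\quad\text{a.s., for all }\tau\in\Theta .
\end{equation}
Set $\mathcal K:=\{p:0\in\mathcal A(p)\}$, so that $\mathcal A(p)$ is empty for
$p\notin\mathcal K$. Let $\mathring{\mathcal K}$ be the norm interior of
$\mathcal K$, and put
\[
\mathcal L:=\{\pi\in\mathbf F_1:\ p\cdot\pi\ge0\text{ for all }p\in\mathcal K\}.
\]
For $y\ge0$, let $\mathcal Y(y)$ be the closure, for convergence in
$\mu$-measure, of the set of c\`adl\`ag adapted $Y$ such that $0\le Y\le yZ$
a.e.\ for some $Z\in\mathcal Z$. For $\pi=(y,r)\in\mathcal L$, set
\[
\mathcal Y(\pi):=\{Y\in\mathcal Y(y):\ \langle c,Y\rangle\le p\cdot\pi
\text{ for all }p\in\mathcal K\text{ and }c\in\mathcal A(p)\}.
\]

Preferences are described by a field
$U:[0,T]\times\Omega\times[0,\infty)\to[-\infty,\infty)$. We suppress its first
two arguments.

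\begin{Assumption}\label{asU}
The process $U(x)$ is optional for each $x\ge0$. For each $(t,\omega)$, the
function $U$ is increasing, strictly concave, and continuously differentiable
on $(0,\infty)$, with $U'(0+)=\infty$, $U'(\infty)=0$, and $U(0)=U(0+)$.
\end{Assumption}

Let $V(y):=\sup_{x>0}(U(x)-xy)$ for $y\ge0$. As is well known, $-V$ also
satisfies Assumption \ref{asU}, and the same transform takes $-V$ to $-U$.
Moreover,
\begin{equation}\label{young}
U(x)\le V(y)+xy,\qquad x,y\ge0,
\end{equation}
with equality exactly when $x>0$ and $y=U'(x)$. The inverse $I$ of $U'$ extends
to a decreasing homeomorphism of $[0,\infty]$.

Write $\mathbb U(c):=\int U(c)\,d\mu$, understood as $-\infty$ if
$U^-(c)\notin\LL^1(\mu)$. Write $\mathbb V(Y):=\int V(Y)\,d\mu$, understood as
$+\infty$ if $V^+(Y)\notin\LL^1(\mu)$. The primal and dual problems are
\begin{equation}\label{problems}
u(p):=\sup_{c\in\mathcal A(p)}\mathbb U(c),\quad p\in\mathcal K,
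\qquad\qquad
v(\pi):=\inf_{Y\in\mathcal Y(\pi)}\mathbb V(Y),\quad\pi\in\mathcal L,
\end{equation}
with $u:=-\infty$ off $\mathcal K$ and $v:=+\infty$ off $\mathcal L$. The value
functions without income are
\[
w(x):=u(x,0),\qquad \widetilde w(y):=\inf_{Y\in\mathcal Y(y)}\mathbb V(Y),
\qquad x,y>0 .
\]

We quote three classical results. The first two assume \eqref{noArb}.

\begin{Fact}[Superhedging of American claims]\label{hedge}
Let $f\ge0$ be c\`adl\`ag and adapted, and let $\E^\Q[f_\sigma]\le a<\infty$
for all $\Q\in\mathcal M$ and all stopping times $\sigma$. Then $X\ge f$ for
some $X\in\mathcal X(a)$.
\end{Fact}

This is due to Kramkov \cite{Kra}. For general $S$ it is obtained from
\cite[Proposition 4.3]{Kra} and the optional decomposition
\cite[Theorem 3.1]{FK}, since $\mathcal M$ is dense in the class of measures
used there by \cite[Proposition 4.7]{DS98}.

\begin{Fact}[Maximal processes]\label{max}
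A process $X\in\mathcal X(x)$ is maximal if and only if it is a martingale
under some $\Q\in\mathcal M$. In that case such measures are dense in
$\mathcal M$ in total variation.
\end{Fact}

See \cite[Theorems 2.5 and 5.2]{DS97}, and \cite[Remark 3.4]{HKS} for $S$ that
is not locally bounded.

\begin{Fact}[Koml\'os-type lemma, {\cite[Lemma A1.1]{DS94}}]\label{komlos}
For every sequence $(Y^n)$ in $\LL^0_+$, there are elements of
$\conv(Y^n,Y^{n+1},\dots)$, $n\ge1$, that converge a.e.\ to a
$[0,\infty]$-valued limit.
\end{Fact}

We also recall the projection formula \cite[VI.57]{DM}. For a nonnegative
c\`adl\`ag martingale $M$ and $h\in\LL^0_+$,
\begin{equation}\label{proj}
\E\Big[M_T\int_0^Th\,d\kappa\Big]=\E\Big[\int_0^TMh\,d\kappa\Big].
\end{equation}

\section{Existence, uniqueness, and biconjugacy}\label{secMain}

\begin{Theorem}[{\cite[Theorem 3.1]{MS}}]\label{main}
Suppose \eqref{noArb}, \eqref{finClock}, Assumptions \ref{asEnd} and \ref{asU},
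and
\begin{equation}\tag{finValue}\label{finValue}
w(x)>-\infty\quad\text{and}\quad\widetilde w(y)<\infty
\qquad\text{for all }x,y>0 .
\end{equation}

$(i)$ We have $u<\infty$ on $\mathbf F_\infty$ and $v>-\infty$ on
$\mathbf F_1$, and $u$ is finite on $\mathring{\mathcal K}$. The set
$\{v<\infty\}$ is nonempty and convex, and its norm closure is $\mathcal L$.

$(ii)$ The function $u$ is proper, concave, and upper semicontinuous for the
norm topology and for $\sigma(\mathbf F_\infty,\mathbf F_1)$. The function $v$
is proper, convex, and lower semicontinuous for the norm topology and for
$\sigma(\mathbf F_1,\mathbf F_\infty)$. In \eqref{problems}, there is a unique
maximizer $\widehat c(p)$ whenever $u(p)>-\infty$, and a unique minimizer
$\widehat Y(\pi)$ whenever $v(\pi)<\infty$.

$(iii)$ For all $p\in\mathbf F_\infty$ and $\pi\in\mathbf F_1$,
\[
u(p)=\inf_{\pi'\in\mathcal L}\big(v(\pi')+p\cdot\pi'\big),\qquad
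v(\pi)=\sup_{p'\in\mathcal K}\big(u(p')-p'\cdot\pi\big).
\]
\end{Theorem}

The hypotheses of the theorem are in force for the rest of the paper.

\begin{Lemma}\label{dom}
There is a maximal process $N\ge\int_0^\cdot|e|\,d\kappa$. Let $\mathcal M'$ be
the set of $\Q\in\mathcal M$ under which $N$ is a martingale, and let
$\mathcal Z'$ be the set of their density processes. Then $\mathcal Z'$ is
convex and $\LL^1(\mu)$-dense in $\mathcal Z$. Every acceptable $X$ that
satisfies \eqref{finance} is a supermartingale under every $\Q\in\mathcal M'$.
\end{Lemma}

\begin{proof}
Integration by parts shows that
\[
N:=\int_0^\cdot X'\,d\kappa+(A-\kappa)X'=AX'_0+\int_0^\cdot(A-\kappa_-)\,dX'
\]
belongs to $\mathcal X(AX_0')$, and clearly $N\ge\int_0^\cdot|e|\,d\kappa$.
Take $\Q\in\mathcal M$ under which $X'$ is a martingale. Formula \eqref{proj}
under $\Q$ gives $\E^\Q[N_T]=A\,\E^\Q[X'_T]=N_0$. Thus $N$ is a
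$\Q$-martingale, hence maximal.

Convexity of $\mathcal Z'$ is clear. Density follows from Fact \ref{max},
because \eqref{proj}, applied to the martingale closed by $|Z_T-Z'_T|$, gives
$\|Z-Z'\|_{\LL^1(\mu)}\le A\,\E|Z_T-Z'_T|$.

Finally, let $X=X^1-X^2$ satisfy \eqref{finance}, and put
$\bar X:=X+\|q\|_\infty N$. Then $\bar X_T\ge0$. Under a measure in
$\mathcal M$ that makes $X^2$ a martingale, $\bar X$ is a supermartingale, so
$\bar X\ge0$. Therefore $\bar X$ is a supermartingale under all
$\Q\in\mathcal M$, and $X$ is one under all $\Q\in\mathcal M'$.
\end{proof}

\subsection{Polarity of the primal and dual domains}

We work with the sets
\[
\cC:=\{(p,c):p\in\mathcal K,\ c\in\mathcal A(p)\},\qquad
\cD:=\{(\pi,Y):\pi\in\mathcal L,\ Y\in\mathcal Y(\pi)\},
\]
and with the budget inequality
\begin{equation}\label{budget}
\langle c,Y\rangle\le p\cdot\pi .
\end{equation}
Let $\tau\in\Theta$, and let $Z$ be the density process of $\Q\in\mathcal M'$.
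By \eqref{proj}, we have $\langle1,Z\rangle\le A$ and
$\langle|e|,Z\rangle\le N_0$. The time marginal of the signed measure
$eZ1_{[0,\tau]}\,d\mu$ is absolutely continuous with respect to $dK$. Denote
its density by $r$, and set $\pi^{Z,\tau}:=(1,r)$. Then $\|r\|_1\le N_0$, and
\eqref{proj} gives
\begin{equation}\label{elem}
p\cdot\pi^{Z,\tau}-\langle c,Z1_{[0,\tau]}\rangle
=x+\E^\Q\Big[\int_0^\tau(qe-c)\,d\kappa\Big],
\qquad p\in\mathbf F_\infty,\ c\in\LL^0_+ .
\end{equation}
Let $\cG$ be the convex cone generated by all the pairs
$(\pi^{Z,\tau},Z1_{[0,\tau]})$.

\begin{Proposition}\label{polar}
$(i)$ A pair $(p,c)\in\mathbf F_\infty\times\LL^0_+$ lies in $\cC$ if and only
if \eqref{budget} holds for all $(\pi,Y)\in\cD$. The same is true with $\cG$ in
place of $\cD$.

$(ii)$ A pair $(\pi,Y)\in\mathbf F_1\times\LL^0_+$ lies in $\cD$ if and only if
\eqref{budget} holds for all $(p,c)\in\cC$. In that case there are
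$(\pi^n,Y^n)\in\cG$ such that
\begin{equation}\label{approx}
\pi^n\to\pi\ \text{ in }\mathbf F_1\qquad\text{and}\qquad
Y^n\wedge Y\to Y\ \text{ in }\LL^1(\mu).
\end{equation}
In particular, $\cC$ and $\cD$ are convex cones.
\end{Proposition}

\begin{proof}
{\it Step 1: item $(i)$ for $\cG$.} If $(p,c)\in\cC$, then \eqref{elem} is
nonnegative by \eqref{finance} and Lemma \ref{dom}. Conversely, suppose that
\eqref{elem} is nonnegative for all $\Q\in\mathcal M'$ and $\tau\in\Theta$.
Then $\int_0^Tc\,d\kappa<\infty$ a.s., and the process
\[
f:=1_{[\theta_0,T]}\Big(\|q\|_\infty N+\int_0^\cdot(c-qe)\,d\kappa\Big)
\]
is nonnegative, adapted, and c\`adl\`ag. For every stopping time $\sigma$ and
$\Q\in\mathcal M'$,
\[
\E^\Q[f_\sigma]\le\E^\Q[f_{\sigma\vee\theta_0}]\le a:=x+\|q\|_\infty N_0 .
\]
By Fact \ref{max} and Fatou's lemma, $\E^\Q[f_\sigma]\le a$ for all
$\Q\in\mathcal M$. Fact \ref{hedge} gives $\bar X\in\mathcal X(a)$ with
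$\bar X\ge f$. The acceptable process $\bar X-\|q\|_\infty N$ satisfies
\eqref{finance}, so $(p,c)\in\cC$.

{\it Step 2: item $(ii)$.} Necessity is part of the definition of
$\mathcal Y(\pi)$. Suppose that $(\pi,Y)$ satisfies \eqref{budget} for all
$(p,c)\in\cC$. Taking $c=0$ gives $\pi\in\mathcal L$. Taking $p=(A,0)$ and
$c=1$ gives $y\ge0$ and $Y\in\LL^1(\mu)$.

We claim that $(\pi,Y)$ lies in the closure of the convex cone
$\cG-\{0\}\times\LL^1_+(\mu)$ in $\mathbf F_1\times\LL^1(\mu)$. Otherwise, the
Hahn--Banach theorem gives $(p,c)\in\mathbf F_\infty\times\LL^\infty(\mu)$ such
that the functional $(\pi',Y')\mapsto\langle c,Y'\rangle-p\cdot\pi'$ is
nonpositive on this cone and positive at $(\pi,Y)$. The first property implies
that $c\ge0$ and, by Step 1, that $(p,c)\in\cC$. The second then contradicts
\eqref{budget}. This proves the claim, and with it \eqref{approx}.

It remains to check that $Y\in\mathcal Y(y)$. Since $\mathcal Z'$ is convex,
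$Y^n\le y^nZ^n$ for some $Z^n\in\mathcal Z'$, where $y^n\to y$ is the first
coordinate of $\pi^n$. As $\langle1,Z^n\rangle\le A$, it follows from
\eqref{approx} that $Y\wedge yZ^n\to Y$ in $\LL^1(\mu)$. The bounded c\`adl\`ag
adapted processes form an algebra that generates the optional $\sigma$-field.
By the monotone class theorem, there are nonnegative processes $R^n$ of this
kind with $R^n\to Y$ in $\LL^1(\mu)$. Then $R^n\wedge yZ^n\to Y$ as well, and
so $Y\in\mathcal Y(y)$.

{\it Step 3: item $(i)$ for $\cD$.} Necessity holds by definition. Steps 1 and
2 show that $\cG\subseteq\cD$, so sufficiency follows from Step 1.
\end{proof}

\subsection{Finiteness of the value functions}

Let
\begin{align*}
\cC_0&:=\{(p,c)\in\cC:\ c>0\text{ a.e.},\ U^-(c)\in\LL^1(\mu)\},\\
\cD_0&:=\{(\pi,Y)\in\cD:\ Y>0\text{ a.e.},\ V^+(Y)\in\LL^1(\mu)\}.
\end{align*}
The functions $U^-$ and $V^+$ are convex and nonincreasing. Hence these sets
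are convex, and
\begin{equation}\label{absorb}
\cC_0+\cC\subseteq\cC_0,\qquad\cD_0+\cD\subseteq\cD_0 .
\end{equation}
Condition \eqref{finValue} is used only in the next lemma.

\begin{Lemma}\label{small}
The set $\cC_0$ contains pairs with $\|p\|$ arbitrarily small, and $\cD_0$
contains pairs with $\|\pi\|$ arbitrarily small.
\end{Lemma}

\begin{proof}
For $\varepsilon>0$, take $c\in\mathcal A(\varepsilon,0)$ with
$\mathbb U(c)>-\infty$. Then $((2\varepsilon,0),c+\varepsilon/A)\in\cC_0$.

For each $k\ge1$, take $Y^k\in\mathcal Y(2^{-k})$ with
$f_k:=1+V^+(Y^k)\in\LL^1(\mu)$. By the definition of $\mathcal Y(2^{-k})$ and
the density of $\mathcal Z'$ in $\mathcal Z$, there are
$Z^{k,j}\in\mathcal Z'$ with $\liminf_j2^{-k}Z^{k,j}\ge Y^k$ a.e. Consequently,
$\limsup_jV(2^{-k}Z^{k,j})<f_k$ a.e. By dominated convergence, one of these
processes, which we call $Z^k$, satisfies
\[
\mu(B_k)\le\int_{B_k}f_{k+1}\,d\mu\le2^{-k},\qquad\text{where }
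B_k:=\{V(2^{-k}Z^k)>f_k\}.
\]
The series
\[
(\pi^n,W^n):=\sum_{k\ge n}2^{-k}\big(\pi^{Z^k,T},Z^k\big)
\]
converges absolutely in $\mathbf F_1\times\LL^1(\mu)$, and $\pi^n\to0$. Its sum
belongs to $\cD$ by Proposition \ref{polar} and monotone convergence, and
$W^n>0$. Almost every $(t,\omega)$ lies outside some $B_k$ with $k\ge n$. For
the first such $k$ we have $V^+(W^n)\le f_k$ at this point, and either $k=n$ or
the point lies in $B_{k-1}$. Therefore
\[
V^+(W^n)\le f_n+\sum_{k\ge n}1_{B_k}f_{k+1}\in\LL^1(\mu),
\]
and $(\pi^n,W^n)\in\cD_0$.
\end{proof}

By \eqref{young}, we have $U^+(c)\le V^+(Y)+cY$ and $V^-(Y)\le U^-(c)+cY$.
Since $\cD_0$ and $\cC_0$ are nonempty, \eqref{budget} shows that $U^+(c)$ and
$V^-(Y)$ are integrable for all $(p,c)\in\cC$ and $(\pi,Y)\in\cD$. In
particular, $V(Y)$ is integrable on $\cD_0$, and $U(c)$ is integrable on
$\cC_0$. Integrating \eqref{young}, we obtain
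\begin{equation}\label{weak}
u(p)\le v(\pi)+p\cdot\pi,\qquad p\in\mathbf F_\infty,\ \pi\in\mathbf F_1 .
\end{equation}

\subsection{Construction of the optimizers; conjugacy of $u$ and $v$}

\begin{Lemma}\label{key}
$(i)$ Let $p\in\mathbf F_\infty$, and suppose that
\[
m(p):=\inf_{(\pi,Y)\in\cD_0}\big(\mathbb V(Y)+p\cdot\pi\big)>-\infty .
\]
Then there is $\widehat c$ with $(p,\widehat c)\in\cC$ and
$\mathbb U(\widehat c)\ge m(p)$.

$(ii)$ Let $\pi\in\mathbf F_1$, and suppose that
\[
\widetilde m(\pi):=\sup_{(p,c)\in\cC_0}\big(\mathbb U(c)-p\cdot\pi\big)<\infty .
\]
Then there is $\widehat Y$ with $(\pi,\widehat Y)\in\cD$ and
$\mathbb V(\widehat Y)\le\widetilde m(\pi)$.
\end{Lemma}

\begin{proof}
We prove $(i)$. Write $m:=m(p)$, which is finite because $\cD_0\ne\emptyset$,
and set
\[
J(\pi,Y):=\mathbb V(Y)+p\cdot\pi,\qquad
L(c;\pi,Y):=\int\big(U(c)-cY\big)\,d\mu+p\cdot\pi .
\]
Choose $(\pi^n,Y^n)\in\cD_0$ with $J(\pi^n,Y^n)\le m+n^{-2}$. Since $J$ and
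$\cD_0$ are convex, Fact \ref{komlos} allows us to assume that $Y^n$ converges
a.e.\ to a $[0,\infty]$-valued process $Y^\infty$. Define
$\widehat c:=I(Y^\infty)$.

{\it Step 1.} We show that $\widehat c$ is finite a.e.\ and that
\begin{equation}\label{saddle}
L(\widehat c;\pi,Y)\ge m\qquad\text{for all }(\pi,Y)\in\cD_0 .
\end{equation}
Fix $(\pi,Y)\in\cD_0$, and put
\[
(\bar\pi^n,\bar Y^n):=\big(1-\tfrac1n\big)(\pi^n,Y^n)+\tfrac1n(\pi,Y)\in\cD_0,
\qquad c^n:=I(\bar Y^n).
\]
Then $c^n\to\widehat c$ a.e. By \eqref{young} and its case of equality,
\[
V(\bar Y^n)=U(c^n)-c^n\bar Y^n
\le\big(1-\tfrac1n\big)V(Y^n)+\tfrac1n\big(U(c^n)-c^nY\big).
\]
Integrating and adding $p\cdot\bar\pi^n$, we get
\[
m\le J(\bar\pi^n,\bar Y^n)\le\big(1-\tfrac1n\big)(m+n^{-2})+\tfrac1nL(c^n;\pi,Y).
\]
Thus $L(c^n;\pi,Y)\ge m-\frac1n$. The integrands $U(c^n)-c^nY$ are bounded
above by the fixed integrable process $V(Y)$. On $\{\widehat c<\infty\}$ they
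converge to $U(\widehat c)-\widehat cY$. On $\{\widehat c=\infty\}$ they
converge to $-\infty$, because $Y>0$ and $U'(\infty)=0$. Fatou's lemma now
gives both assertions.

{\it Step 2.} Fix $(\pi^0,Y^0)\in\cD_0$. Let $(\pi,Y)\in\cD$ and $s>0$. By
\eqref{absorb}, \eqref{saddle}, and \eqref{young},
\[
m\le L(\widehat c;\pi^0+s\pi,Y^0+sY)
\le J(\pi^0,Y^0)+s\big(p\cdot\pi-\langle\widehat c,Y\rangle\big).
\]
Letting $s\to\infty$ gives $\langle\widehat c,Y\rangle\le p\cdot\pi$. Hence
$(p,\widehat c)\in\cC$ by Proposition \ref{polar}.

{\it Step 3.} Since $\widehat cY\ge0$, \eqref{saddle} implies that
$\mathbb U(\widehat c)\ge m-p\cdot\pi$ for all $(\pi,Y)\in\cD_0$. By Lemma
\ref{small} we may let $\pi\to0$. This proves $(i)$.

The argument used only Assumption \ref{asU}, the mutual polarity of $\cC$ and
$\cD$, and Lemma \ref{small}, together with the consequences of these noted
above. All three are preserved by the exchange
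\[
(U,V,\cC,\cD,\mathbf F_\infty,\mathbf F_1)\longmapsto
(-V,-U,\cD,\cC,\mathbf F_1,\mathbf F_\infty).
\]
This exchange turns $\cD_0$ into $\cC_0$, $m$ into $-\widetilde m$, and $(i)$
into $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every $p\in\mathbf F_\infty$, we apply in turn \eqref{weak}, the definition
of $v$, and Lemma \ref{key} to get
\[
u(p)\le\inf_{\pi\in\mathcal L}\big(v(\pi)+p\cdot\pi\big)\le m(p)\le u(p).
\]
The last inequality is trivial if $m(p)=-\infty$. In the same way, for every
$\pi\in\mathbf F_1$,
\[
v(\pi)\ge\sup_{p\in\mathcal K}\big(u(p)-p\cdot\pi\big)
\ge\widetilde m(\pi)\ge v(\pi).
\]
This proves $(iii)$ and shows that $u=m<\infty$ and $v=\widetilde m>-\infty$.

The function $m$ is an infimum of affine functions that are continuous for
$\sigma(\mathbf F_\infty,\mathbf F_1)$. So $u$ is concave and upper
semicontinuous for this topology, and therefore also for the norm topology.
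The corresponding properties of $v=\widetilde m$ follow likewise. Both
functions are proper because $\cC_0$ and $\cD_0$ are nonempty. Where the values
are finite, Lemma \ref{key} provides optimizers. They are unique up to
$\mu$-null sets, since the feasible sets are convex and $U$ and $-V$ are
strictly concave. This proves $(ii)$.

Let $p\in\mathring{\mathcal K}$. By Lemma \ref{small}, there is
$(p',c)\in\cC_0$ with $p-p'\in\mathcal K$. Then $(p,c)=(p',c)+(p-p',0)$ lies in
$\cC_0$ by \eqref{absorb}, so $u(p)>-\infty$. Next, let $\pi\in\mathcal L$. For
every $(\pi',Y)\in\cD_0$ we have $(\pi',Y)+(\pi,0)\in\cD_0$, so
$v(\pi+\pi')<\infty$, and $\pi'$ can be taken arbitrarily small. Thus the
convex set $\{v<\infty\}$ is dense in the closed set $\mathcal L$. This
proves~$(i)$.
\end{proof}

\begin{Remark}
Assumption \ref{asEnd} served only to produce the process $N$. The proof
therefore also covers the extension in \cite[Remark 3.3]{MS}, where the
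existence of such a process is assumed instead.
\end{Remark}

\section{Subdifferentiability of $u$}\label{secSub}

Let $\partial u(p)$ be the set of $\pi\in\mathbf F_1$ such that
$u(p')\le u(p)+(p'-p)\cdot\pi$ for all $p'\in\mathbf F_\infty$. Of
\cite[Assumption 4.1]{MS} we need only the upper bound.

\begin{Assumption}\label{asClock}
For some constant $C$, we have $d\kappa\le C\,dK$ almost surely.
\end{Assumption}

\begin{Theorem}[{\cite[Theorem 4.3]{MS}}]\label{sub}
Suppose in addition Assumption \ref{asClock}, and let
$p\in\mathring{\mathcal K}$. Then $\partial u(p)$ is nonempty, and $r$ is
bounded for each $(y,r)\in\partial u(p)$. A point $\pi$ lies in $\partial u(p)$
if and only if $v(\pi)<\infty$ and
\begin{equation}\label{foc}
\langle\widehat c(p),\widehat Y(\pi)\rangle=p\cdot\pi,\qquad
\widehat Y(\pi)=U'(\widehat c(p))\quad\text{a.e.}
\end{equation}
\end{Theorem}

\begin{proof}
Put $g(\pi):=v(\pi)+p\cdot\pi-u(p)$. By Theorem \ref{main}, $g$ is weakly lower
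semicontinuous, $\inf g=0$, and $\partial u(p)=\{g=0\}$. If $v(\pi)<\infty$,
then
\[
g(\pi)=\int\big(V(\widehat Y)+\widehat c\,\widehat Y-U(\widehat c)\big)\,d\mu
+\big(p\cdot\pi-\langle\widehat c,\widehat Y\rangle\big).
\]
Both terms are nonnegative, and they vanish together exactly when \eqref{foc}
holds.

It remains to bound $r$ and to show that $\inf g$ is attained. For
$\pi^{Z,\tau}=(1,r)$ and any $h\in\LL^\infty(dK)$,
\[
\Big|\int_0^Thr\,dK\Big|\le\E^\Q\Big[\int_0^T|h|X'\,d\kappa\Big]
\le CX_0'\|h\|_1 .
\]
Hence $|r|\le CX'_0\,y$ on $\cG$. By \eqref{approx}, applied to the pairs
$(\pi,0)$, the same bound holds on $\mathcal L$. Choose $\delta>0$ with
$p':=p-(\delta,0)\in\mathring{\mathcal K}$. By \eqref{weak},
$g(\pi)\ge u(p')-u(p)+\delta y$. The weakly closed set
$\{g\le1\}\subseteq\mathcal L$ is therefore bounded in
$\mathbb R\times\LL^\infty(dK)$. By the Dunford--Pettis theorem it is weakly
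compact in $\mathbf F_1$, so $g$ attains its infimum.
\end{proof}

\section{Structure of the generating cone}\label{secStructure}

The next lemma factors the elements of $\cG$ into a density and a decreasing
process. It is a version of \cite[Lemma 5.1]{MS} with stopping times in place
of a deterministic grid.

\begin{Lemma}\label{factor}
Let $Y=\sum_{i=1}^la_iZ^i1_{[0,\tau_i]}$, where $a_i>0$, $\sum_ia_i=1$,
$Z^i\in\mathcal Z'$, $\tau_i\in\Theta$, and $\tau_l=T$. Then $Y=ZD$, where
$Z\in\mathcal Z'$ and $D$ is strictly positive, adapted, left-continuous, and
nonincreasing. Moreover, $D_0=1$, and $D_s=D_t$ whenever $s<t$ and $[s,t)$
contains none of the $\tau_i$.
\end{Lemma}

\begin{proof}
For $s<T$ we have $0<Y_{s+}\le Y_s$, with equality on the right unless $s$ is
one of the $\tau_i$. So $D_t:=\prod_{s<t}(Y_{s+}/Y_s)$ has the stated
properties. Set $Z:=Y/D$. Let $\sigma_0:=0$, and let
$\sigma_1\le\dots\le\sigma_l=T$ be the $\tau_i$ in increasing order. For
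$\sigma_j<t\le\sigma_{j+1}$ we have $D_t=Y_{\sigma_j+}/Z_{\sigma_j}$, and
therefore
\[
Z_t=Z_{\sigma_j}\sum_i\lambda_{ij}\frac{Z^i_t}{Z^i_{\sigma_j}},\qquad
\lambda_{ij}:=\frac{a_iZ^i_{\sigma_j}1_{\{\tau_i>\sigma_j\}}}{Y_{\sigma_j+}} .
\]
The weights $\lambda_{ij}$ are $\mathcal F_{\sigma_j}$-measurable and sum to
one over $i$. Thus $Z$ is c\`adl\`ag and strictly positive, and $Z_0=1$.

Suppose that $X\ge0$ is c\`adl\`ag and that all $Z^iX$ are martingales. For a
stopping time $\rho$, conditioning on $\mathcal F_{\sigma_j}$ gives
$\E[(ZX)_{\rho\wedge\sigma_{j+1}}]=\E[(ZX)_{\rho\wedge\sigma_j}]$. Hence
$\E[(ZX)_\rho]=X_0$, and $ZX$ is a martingale. We apply this to $X=1$, to
$X=N$, and to each element of $\mathcal X(1)$ stopped along a localizing
sequence common to the $l$ measures. It follows that $Z\in\mathcal Z'$.
\end{proof}

\section{Complementary slackness}\label{secSlack}

Let Assumption \ref{asClock} hold. Fix $p\in\mathring{\mathcal K}$ and
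$\pi=(y,r)\in\partial u(p)$, and write $\widehat c=\widehat c(p)$ and
$\widehat Y=\widehat Y(\pi)$. By \eqref{foc}, both processes are strictly
positive a.e., and so $y>0$. Let $\widehat X$ finance $\widehat c$. The optimal
wealth is
\[
\widehat W:=\widehat X+\int_0^\cdot(qe-\widehat c)\,d\kappa,
\qquad \widehat W_{0-}:=\widehat W_0 .
\]
As in \cite{MS}, we use \cite[Theorem 2.6]{CS}: if $Z^n$ are nonnegative
c\`adl\`ag martingales with $Z^n_0=1$, then there are
$\widetilde Z^n\in\conv(Z^n,Z^{n+1},\dots)$ and a nonnegative optional strong
supermartingale $\widehat Z$ such that
\begin{equation}\label{cs}
\widetilde Z^n_\sigma\to\widehat Z_\sigma\quad
\text{in probability, for every stopping time }\sigma .
\end{equation}

\begin{Theorem}[{\cite[Theorem 6.1]{MS}}]\label{slack}
We have $\widehat Y=y\widehat Z\widehat D$ a.e., where $\widehat Z$ is an
optional strong supermartingale that satisfies \eqref{cs} for some
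$\widetilde Z^n\in\mathcal Z'$, and $\widehat D$ is adapted, nonincreasing, and
equal to $1$ on $[0,\theta_0]$. Moreover, there is an adapted,
right-continuous, nondecreasing process $\widehat A$, with
$\widehat A_{0-}=\widehat A_{\theta_0-}=0$ and $\widehat A_T=1$, such that
almost surely
\[
1-\widehat A\le\widehat D\le1-\widehat A_-\qquad\text{and}\qquad
\int_{[\theta_0,T)}1_{\{\widehat W_{t-}\ne0,\ \widehat W_t\ne0\}}\,
d\widehat A_t=0 .
\]
\end{Theorem}

\begin{proof}
{\it Step 1.} Take $(\pi^n,Y^n)\in\cG$ that approximate $(\pi,\widehat Y)$ as
in \eqref{approx}. Omitting the index $n$ on the right, write
$(\pi^n,Y^n)=\sum_ia_i(\pi^{Z^i,\tau_i},Z^i1_{[0,\tau_i]})$, and let $\Q^i$
have the density process $Z^i$. By Lemma \ref{dom} and \eqref{elem},
\[
0\le\delta_n:=\sum_ia_i\E^{\Q^i}[\widehat W_{\tau_i}]
\le p\cdot\pi^n-\langle\widehat c,Y^n\rangle .
\]
Using dominated convergence and \eqref{foc}, we deduce that
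\[
\delta_n+\langle\widehat c,(Y^n-\widehat Y)^+\rangle
\le p\cdot\pi^n-\langle\widehat c,Y^n\wedge\widehat Y\rangle\to0 .
\]
Thus $Y^n\to\widehat Y$ in measure, and along a subsequence
$\delta_n\le n^{-2}$.

{\it Step 2.} Replace each $\tau_i$ by $T$ on the event
$\{\widehat W_{\tau_i}>1/n\}\in\mathcal F_{\tau_i}$. The new times belong to
$\Theta$. By \eqref{proj} and Markov's inequality, the resulting change of
$Y^n$ has $\LL^1(\mu)$-norm at most
\[
A\sum_ia_i\Q^i[\widehat W_{\tau_i}>1/n]\le An\delta_n\le A/n .
\]
Next add $Z^0/n$, for a fixed $Z^0\in\mathcal Z'$, and divide by the total
weight $\sum_ia_i+1/n$, which tends to $y$. By Lemma \ref{factor}, the result
is a product $\bar Z^nD^n$ with $\bar Z^n\in\mathcal Z'$, where
\begin{equation}\label{flat}
D^n=1\text{ on }[0,\theta_0],\quad\text{and $D^n$ is constant on every interval
where }|\widehat W|>1/n .
\end{equation}
Passing to a subsequence, which preserves \eqref{flat}, we may assume that
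$\bar Z^nD^n\to\widehat Y/y$ a.e.

{\it Step 3.} Take convex combinations
$\widetilde Z^n=\sum_{k\ge n}\alpha_{nk}\bar Z^k\in\mathcal Z'$ that satisfy
\eqref{cs}. By Assumption \ref{asClock} and Fubini's theorem,
$\widetilde Z^n\to\widehat Z$ in $\mu$-measure. After passing to a subsequence,
the convergence holds a.e. Following \cite{MS}, form the harmonic means
$\widetilde D^n:=(\sum_{k\ge n}\alpha_{nk}/D^k)^{-1}$. They are nonincreasing
and satisfy \eqref{flat}. At each $(t,\omega)$, the product
$\widetilde Z^n\widetilde D^n$ is an average of the numbers $\bar Z^kD^k$,
$k\ge n$, with weights $\alpha_{nk}\widetilde D^n/D^k$. Hence it converges
a.e.\ to $\widehat Y/y$. With $\widehat D:=\limsup_n\widetilde D^n$, we obtain
$\widehat Y=y\widehat Z\widehat D$ a.e.

Set $\widehat A_{0-}:=0$, $\widehat A_t:=1-\widehat D_{t+}$ for $t<T$, and
$\widehat A_T:=1$. Only the integral condition remains to be checked. Fix a
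path and a time $t<T$ with $\widehat W_{t-}\ne0$ and $\widehat W_t\ne0$. Then
$|\widehat W|$ is bounded away from zero on an interval that contains $t$ and
is open in $[0,T)$. By \eqref{flat}, $\widetilde D^n$ is constant on this
interval for all large $n$, and hence so is $\widehat D$. As $\widehat D_0=1$,
this shows, also when $t=0$, that $t$ lies outside the support
of~$d\widehat A$.
\end{proof}

\end{document}
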